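\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L^p_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}

\begin{document}

\title[Fourier--Lebesgue norm growth without solitons]{Fourier--Lebesgue norm growth for mKdV without solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haque, Killip, Vi\c{s}an, and Zhang proved that solutions of the focusing modified Korteweg--de Vries equation on the line can start arbitrarily small in $\FL(\R)$ and become arbitrarily large, for any $1\leq p<\infty$ with $p\neq2$ and any $s\in\R$. We give a short proof that uses neither solitons nor complete integrability. The initial data are trains of widely spaced bumps with heights $\pm1$ and $\pm3$. The same proof covers the defocusing equation.
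\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions on the line of the modified Korteweg--de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_t u+\partial_x^3u=-6\mu u^2\partial_xu,
\end{equation}
which is focusing for $\mu=1$ and defocusing for $\mu=-1$. We measure solutions in the Fourier--Lebesgue norms
\[
\|f\|_{\FL}:=\bigl\|\langle\xi\rangle^s\widehat f(\xi)\bigr\|_{L^p(\R)},
\qtq{where}
\widehat f(\xi):=\tfrac1{\sqrt{2\pi}}\int_\R e^{-ix\xi}f(x)\,dx .
\]

\begin{theorem}\label{T:main}
Let $\mu=\pm1$, $s\in\R$, and $1\leq p<\infty$ with $p\neq2$. There exist Schwartz solutions $u_n$ of \eqref{mkdv} and times $t_n>0$ such that
\[
\|u_n(0)\|_{\FL}\to0 \qtq{and} \|u_n(t_n)\|_{\FL}\to\infty \qtq{as} n\to\infty.
\]
\end{theorem}

For $\mu=1$, this is the main theorem of Haque, Killip, Vi\c{s}an, and Zhang \cite{HKVZ}. Their examples have no defocusing counterpart, and the case $\mu=-1$ appears to be new.

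The theorem stands in contrast with the global a priori bounds known in $H^s(\R)$ for $s>-\frac12$, see \cite{KVZ,KT}, and in a range of modulation spaces, see \cite{HKVZ:mod}. It also shows that no such bound is available to extend the local theory in Fourier--Lebesgue spaces developed by Gr\"unrock and Vega \cite{G,GV}.

The proof in \cite{HKVZ} follows the solution with initial data $\pm N\operatorname{sech}(x)$ as it splits into $N$ solitons. It rests on the explicit multisoliton formula, on long-time asymptotics derived from Cauchy matrix identities, and on Bourgain's estimates \cite{B} for exponential sums over the squares. We need none of these. Our argument takes place on one fixed time interval, and what drives the growth is just the fact that the flow is not linear.

Here is the idea when $p>2$. Place many copies of one bump along a widely spaced arithmetic progression. Give a quarter of them height $3$ and the rest height $-1$. The heights average to zero, and they can be ordered so that the Fourier transform of the train exhibits a lot of cancellation. For a fixed time, each bump evolves as though it were alone. As $3^3+3(-1)^3\neq0$, the evolved bumps no longer average to zero. Their average is repeated along the whole progression, which creates tall peaks in the Fourier transform and so a large $L^p$ norm. When $p<2$, it is a flat Fourier transform that has large norm. In that case we multiply the same heights by suitable signs.

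In effect, the flow applies a nonlinear function to the coefficients of a trigonometric polynomial. The failure of $L^p$ bounds under such operations is a classical subject, studied by Rudin \cite{Rudin} and Rider \cite{Rider66,Rider72}. The idea of testing them with Rudin--Shapiro polynomials goes back to \cite{Rudin}. That distant solutions barely interact is also a familiar principle; see \cite{Z} for a recent use in building counterexamples. From \cite{HKVZ} we take the final step, a rescaling to low frequencies that makes the data small and the value of $s$ irrelevant. Duality is used there too, for $p<2$.

The only result we quote is global well-posedness in the Schwartz class \cite{Kato}: for either sign $\mu$, each real $u(0)\in\mathcal S(\R)$ launches a unique solution $u\in C^1(\R;\mathcal S(\R))$ of \eqref{mkdv}. These are our \emph{Schwartz solutions}.

Section~\ref{S:2} shows that distant solutions may be superposed. In Section~\ref{S:3} we choose the heights of the bumps. The two are combined in Section~\ref{S:4} to prove Theorem~\ref{T:main}.

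\section{Superposition of distant solutions}\label{S:2}

\begin{proposition}[Superposition]\label{P:super}
Fix $T>0$ and finitely many Schwartz solutions $\psi_0,\ldots,\psi_{K-1}$ of \eqref{mkdv}. For $L\geq1$, set
\[
v_L(t,x):=\sum_{n=0}^{K-1}\psi_n(t,x-nL)
\]
and let $u_L$ be the solution of \eqref{mkdv} with $u_L(0)=v_L(0)$. Then
\[
\lim_{L\to\infty}\|u_L(T)-v_L(T)\|_{L^2}=0.
\]
\end{proposition}

\begin{proof}
We drop the subscript $L$. All bounds below are uniform in $L\geq1$ and $t\in[0,T]$, but may depend on $T$, $K$, and the $\psi_n$.

By the triangle inequality, $\|v\|_{L^\infty}+\|v_x\|_{L^\infty}+\|u(0)\|_{H^1}\lesssim1$. Integration by parts shows that $M=\int u^2\,dx$ and $H=\int (u_x^2-\mu u^4)\,dx$ are conserved. Since $\|u\|_{L^\infty}^2\leq\|u\|_{L^2}\|u_x\|_{L^2}$, we have $\|u_x\|_{L^2}^2\leq H+M^{3/2}\|u_x\|_{L^2}$. Hence $\|u_x\|_{L^2}\lesssim1$ and so $\|u\|_{L^\infty}\lesssim1$.

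The function $v$ satisfies
\[
v_t+v_{xxx}+2\mu(v^3)_x=E,
\qtq{where}
E:=2\mu\,\partial_x\Bigl[v^3-\sum_n\psi_n(t,x-nL)^3\Bigr].
\]
When $E$ is expanded, each term is a product of three translated Schwartz functions, two of which have centers $mL\neq nL$. These two factors contribute $O(\langle x-mL\rangle^{-1}\langle x-nL\rangle^{-1})=O(L^{-1})$ pointwise, and the third is bounded in $L^2$. Thus $\|E\|_{L^2}\lesssim L^{-1}$.

The difference $w=u-v$ is bounded, vanishes at $t=0$, and solves
\[
w_t+w_{xxx}+2\mu\bigl(3v^2w+3vw^2+w^3\bigr)_x=-E.
\]
Multiplying by $2w$ and integrating by parts gives
\[
\frac{d}{dt}\int w^2\,dx=-4\mu\int v_x(3v+w)w^2\,dx-2\int Ew\,dx\lesssim\int w^2\,dx+L^{-2}.
\]
Gronwall's inequality now yields $\|w(T)\|_{L^2}\lesssim L^{-1}$.
\end{proof}

\section{A pair of trigonometric polynomials}\label{S:3}

From now on, we fix $1\leq p<\infty$ with $p\neq2$. We write $p'$ for the dual exponent, $\T=\R/2\pi\Z$, and
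\[
\sigma:=\bigl|\tfrac12-\tfrac1p\bigr|>0.
\]
The parameter $N\geq2$ is a power of two, and implicit constants do not depend on it.

\begin{proposition}\label{P:signs}
There are numbers $b_n\in\{1,-1\}$ and $c_n\in\{3,-1\}$, indexed by $0\leq n<N^2$, such that $c_n=3$ for exactly a quarter of the indices and the polynomials
\[
A(\theta):=\sum_n b_nc_ne^{-in\theta}\qtq{and} B(\theta):=\sum_n b_ne^{-in\theta}
\]
satisfy
\begin{equation}\label{AB}
\|A\|_{L^p(\T)}\lesssim N^{\frac32-\frac1p}\log N
\qtq{and}
\|B\|_{L^{p'}(\T)}\lesssim N^{\frac12+\frac1p-\sigma}\log N.
\end{equation}
\end{proposition}

\begin{proof}
We use one peaked polynomial and one flat polynomial. The peaked one is the Dirichlet kernel $D_N(\theta)=\sum_{0\leq j<N}e^{-ij\theta}$. On $[-\pi,\pi]$ it obeys $|D_N(\theta)|\leq\min\{N,\pi/|\theta|\}$, so
\[
\|D_N\|_{L^r(\T)}\lesssim N^{1-\frac1r}\log N\qtq{for}1\leq r\leq\infty.
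\]

The flat one comes from the Rudin--Shapiro recursion
\[
P_1=Q_1=1-z,\qquad P_{m+1}=P_m+z^{2^m}Q_m,\qquad Q_{m+1}=P_m-z^{2^m}Q_m.
\]
By induction, $P_m$ and $Q_m$ have degree $2^m-1$, have all coefficients $\pm1$, and vanish at $z=1$. By the parallelogram law, $|P_m|^2+|Q_m|^2=2^m|1-z|^2$ when $|z|=1$. So for $N=2^m$, the polynomial
\[
R(\theta):=P_m(e^{-i\theta})=\sum_{0\leq j<N}\eps_je^{-ij\theta}
\]
satisfies $|R|\leq2\sqrt N$, and exactly half of its coefficients $\eps_j=\pm1$ are positive.

Write $n=j+Nk$ with $0\leq j,k<N$. The four sequences $1$, $\eps_j$, $\eps_k$, $\eps_j\eps_k$ are, in this order, the coefficients of
\begin{alignat*}{2}
G_0(\theta)&=D_{N^2}(\theta),&\qquad G_1(\theta)&=R(\theta)D_N(N\theta),\\
G_2(\theta)&=D_N(\theta)R(N\theta),&\qquad G_3(\theta)&=R(\theta)R(N\theta).
\end{alignat*}
Bounding $R$ pointwise, we get for all $1\leq r\leq\infty$ that
\[
\|G_0\|_{L^r}\lesssim N^{2-\frac2r}\log N,\quad
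\|G_1\|_{L^r}+\|G_2\|_{L^r}\lesssim N^{\frac32-\frac1r}\log N,\quad
\|G_3\|_{L^r}\lesssim N.
\]
Now define
\[
c_n:=\eps_j+\eps_k+\eps_j\eps_k=(1+\eps_j)(1+\eps_k)-1.
\]
This equals $3$ if $\eps_j=\eps_k=1$, which happens for a quarter of the indices, and $-1$ otherwise.

If $p>2$, take $b_n=1$. Then $A=G_1+G_2+G_3$ and $B=G_0$. The bounds \eqref{AB} follow because $1\leq\frac32-\frac1p$ and $2-\frac2{p'}=\frac12+\frac1p-\sigma$.

If $p<2$, take $b_n=\eps_j\eps_k$, so that $b_nc_n=1+\eps_j+\eps_k$. Then $A=G_0+G_1+G_2$ and $B=G_3$. The bounds \eqref{AB} follow because $2-\frac2p\leq\frac32-\frac1p$ and $1=\frac12+\frac1p-\sigma$.
\end{proof}

\section{Growth of the norms}\label{S:4}

We first produce solutions whose norm increases by a factor of almost $N^\sigma$ in a fixed time. Theorem~\ref{T:main} will then follow by scaling.

\begin{proposition}\label{P:growth}
There is a time $T>0$ such that for every $N\in\{2,4,8,\ldots\}$, some Schwartz solution $u$ of \eqref{mkdv} has $\widehat u(0)$ supported in $[-\pi,\pi]$ and satisfies
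\begin{equation}\label{growth}
\|\widehat u(0)\|_{L^p(\R)}\lesssim N^{\frac32-\frac1p}\log N
\qtq{and}
\|\widehat u(T)\|_{L^p([-\pi,\pi])}\gtrsim\frac{N^{\frac32-\frac1p+\sigma}}{\log N}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a real Schwartz function $f\not\equiv0$ with $\widehat f$ supported in $[-\pi,\pi]$. Let $q_a$ be the solution of \eqref{mkdv} with initial data $af$, and set
\[
\kappa(t):=\int\bigl[\tfrac14q_3(t,x)+\tfrac34q_{-1}(t,x)\bigr]f'(x)\,dx.
\]
Then $\kappa(0)=0$. Moreover, $\partial_tq_a(0)=-af'''-6\mu a^3f^2f'$. The terms linear in $a$ cancel in $\kappa'(0)$, leaving
\[
\kappa'(0)=-6\mu\bigl(\tfrac{27}4-\tfrac34\bigr)\int(ff')^2\,dx\neq0.
\]
We may therefore fix $T>0$ with $\kappa(T)\neq0$. Neither $f$ nor $T$ depends on $N$.

Given $N$, take $b_n$ and $c_n$ from Proposition~\ref{P:signs}. As $u\mapsto-u$ is a symmetry of \eqref{mkdv}, each $\psi_n:=b_nq_{c_n}$ is a solution. Let $u_L$ and $v_L$ be the corresponding functions from Proposition~\ref{P:super}, and introduce a test function $\varphi_L$, so that
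\[
u_L(0,x)=\sum_nb_nc_nf(x-nL)\qtq{and}\varphi_L(x):=\sum_nb_nf'(x-nL).
\]
We keep $N$ fixed and send $L\to\infty$. Since $\varphi_L$ stays bounded in $L^2$, Proposition~\ref{P:super} lets us replace $u_L(T)$ by $v_L(T)$ in the following limit:
\begin{align*}
\lim_{L\to\infty}\int u_L(T,x)\varphi_L(x)\,dx
&=\lim_{L\to\infty}\sum_{m,n}b_mb_n\int q_{c_m}(T,x-mL)f'(x-nL)\,dx\\
&=\sum_n\int q_{c_n}(T,x)f'(x)\,dx=N^2\kappa(T).
\end{align*}
Here we used that the terms with $m\neq n$ tend to zero and that a quarter of the $c_n$ equal $3$. Choose an integer $L\geq1$ so large that $u:=u_L$ and $\varphi:=\varphi_L$ obey
\begin{equation}\label{pairing}
\Bigl|\int u(T,x)\varphi(x)\,dx\Bigr|\geq\tfrac12|\kappa(T)|N^2.
\end{equation}

The Fourier transforms
\[
\widehat u(0,\xi)=\widehat f(\xi)A(L\xi)\qtq{and}\widehat\varphi(\xi)=i\xi\widehat f(\xi)B(L\xi)
\]
are supported in $[-\pi,\pi]$. As $L$ is an integer, the map $\theta\mapsto L\theta$ preserves Lebesgue measure on $\T$. Consequently,
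\[
\|\widehat u(0)\|_{L^p(\R)}\lesssim\|A\|_{L^p(\T)}\qtq{and}\|\widehat\varphi\|_{L^{p'}(\R)}\lesssim\|B\|_{L^{p'}(\T)},
\]
with constants depending only on $f$. By \eqref{AB}, this proves the first claim in \eqref{growth}. For the second, we apply Parseval's identity and H\"older's inequality to \eqref{pairing}:
\[
N^2\lesssim\|\widehat u(T)\|_{L^p([-\pi,\pi])}\|\widehat\varphi\|_{L^{p'}(\R)}
\lesssim\|\widehat u(T)\|_{L^p([-\pi,\pi])}\,N^{\frac12+\frac1p-\sigma}\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Given $n\geq1$, let $u$ be the solution from Proposition~\ref{P:growth} with $N=2^n$. Define $\lambda\geq1$ by
\[
\lambda^{\frac1p}=N^{\frac32-\frac1p+\frac\sigma2}.
\]
Then $u_n(t,x):=\lambda^{-1}u(\lambda^{-3}t,\lambda^{-1}x)$ is again a Schwartz solution of \eqref{mkdv}, and $\widehat{u_n}(\lambda^3t,\xi)=\widehat u(t,\lambda\xi)$. The interval $|\xi|\leq\pi/\lambda$ contains the support of $\widehat{u_n}(0)$, and on it $\langle\xi\rangle^s\simeq_s1$. Thus, with $t_n:=\lambda^3T$, the bounds \eqref{growth} give
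\begin{align*}
\|u_n(0)\|_{\FL}&\lesssim_s\lambda^{-\frac1p}\|\widehat u(0)\|_{L^p(\R)}\lesssim N^{-\frac\sigma2}\log N,\\
\|u_n(t_n)\|_{\FL}&\gtrsim_s\lambda^{-\frac1p}\|\widehat u(T)\|_{L^p([-\pi,\pi])}\gtrsim N^{\frac\sigma2}/\log N.
\end{align*}
Since $\sigma>0$, the theorem follows on sending $n\to\infty$.
\end{proof}

\end{document}
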